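\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{conventions}{Notation and conventions}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\z}{^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\csr}{C^{*}_{r}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\suppG}{\operatorname{supp}^{\circ}_{G}}

\begin{document}

\begin{abstract}
Duwenig characterized the open normal subgroupoids $S$ of a twisted \'etale groupoid $\E\to G$ for which $\csr(S;\E_S)$ is a $C^*$-diagonal in $\csr(G;\E)$, and asked for a direct proof. We give a short one, in full generality, that uses neither Weyl groupoids nor the corresponding criterion for Cartan subalgebras. Sufficiency comes from the Cauchy--Schwarz inequality. For necessity, we write down two extensions of the same pure state. The proof also shows that closedness of $S$ may be omitted from the criterion.
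\end{abstract}

\title[Non-traditional $C^*$-diagonals: a direct proof]{A direct proof of the criterion for non-traditional $C^*$-diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\E$ be a twist over an \'etale groupoid $G$. Each open subgroupoid $S$ of $G$ determines a subalgebra $B=\csr(S;\E_S)$ of $A=\csr(G;\E)$, and our subject is the question of when $B$ is a $C^*$-diagonal. The model case is $S=G\z$. By the work of Kumjian and Renault \cite{Kum,Ren08}, $C_0(G\z)$ is a Cartan subalgebra exactly when $G$ is effective, and a $C^*$-diagonal exactly when $G$ is principal.

Larger subgroupoids can give further, ``non-traditional'' Cartan subalgebras. Sufficient conditions were found in \cite{DGNRW}, and a characterization for normal $S$ in \cite[Theorem~3.3]{DWZ}. The question for diagonals was then settled by Duwenig.

\begin{thmx}[{\cite[Theorem B]{Duw}}]\label{thm:A}
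Let $G$ be a locally compact, Hausdorff, \'etale groupoid with twist $\E$, and let $S$ be an open normal subgroupoid. Then $\csr(S;\E_S)$ is a $C^*$-diagonal in $\csr(G;\E)$ if and only if $\E_S$ is abelian and closed, and
\begin{equation}\label{eq:com}\tag{\texttt{com}}
\begin{gathered}
\text{for each $u\in G\z$, each $e\in\E(u)\setminus\E_S$ satisfies a relation}\\
e\sigma=z\cdot\sigma e\quad\text{with $\sigma\in\E_S(u)$ and $1\neq z\in\T$.}
\end{gathered}
\end{equation}
\end{thmx}

The main result of that paper, \cite[Theorem~5.2]{Duw}, is a sharper version in which normality is part of the conclusion. Its proof, the only one we know of, starts from the Cartan criterion of \cite{DWZ} and the description of the spectrum of $B$ in \cite{Ren23}. It then computes the Weyl twist and Weyl groupoid of $B\subset A$, and applies Kumjian's theorem that diagonals correspond to principal groupoids. A direct proof is requested in \cite[Problem~6.1]{Duw}.

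We prove the sharper version, restated as Theorem~\ref{thm:diag}, without any of these tools. (In particular, we neither use nor reprove the description of the Weyl pair.) There are two main steps.
\begin{enumerate}
\item A state of $A$ that is multiplicative on $B$ takes the same value on $nb$ and $bn$ for $b\in B$. For bump functions $n$ at $e$ and $b$ at $\sigma$, the relation in~\eqref{eq:com} therefore forces the state to vanish on $n$. This gives the extension property, and with it maximality of~$B$.
\item If $e$ violates~\eqref{eq:com}, then the group generated by $e$ and $\E_S(u)$ is solvable and has a $\T$-equivariant character. This character and its restriction to $\E_S(u)$ define two different states of $A$ that restrict to the same pure state of $B$.
\end{enumerate}
Besides basic $C^*$-algebra theory and the standard facts in Section~\ref{sec:prelim}, we use only that solvable groups have F{\o}lner nets and that $\T$ is divisible.

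The ingredients have a history. The link between the extension property, commutators and maximality goes back to \cite{KS,And,ABG}. Localizing a state at a unit is a standard technique; see \cite{BNRSW,Arm} and \cite[Proposition~1.11]{CN}. The observation that the commutators of $e$ with $\E_S(u)$ form a group, and the idea of choosing a character that is trivial on it, come from \cite[Lemma~5.4]{Duw}. There the character lives on $\E_S(u)$ and produces isotropy in the Weyl groupoid. Our change is to define it on a group that contains $e$, so that the usual F{\o}lner argument turns it directly into a second state. The routine steps concerning commutativity, normalizers and the conditional expectation have counterparts in \cite{DWZ} and \cite[Lemma~3.4]{BEFPR}; we include their proofs.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:diag} contains the whole proof, followed by some by-products in Subsection~\ref{ssec:cor}. Section~\ref{sec:problems} poses a question about non-normal subgroupoids.

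\section{Preliminaries}\label{sec:prelim}

\begin{conventions}
Throughout, $G$ is a locally compact, Hausdorff, \'etale groupoid, $\pi\colon\E\to G$ is a twist, and $S$ is an open subgroupoid of $G$. We put $\E_S=\pi\inv(S)$, $A=\csr(G;\E)$ and $B=\csr(S;\E_S)$. No countability assumptions are made.
\end{conventions}

\begin{defn}
For $u\in G\z$, let $Gu=s\inv(u)$, $uG=r\inv(u)$ and $G(u)=Gu\cap uG$, and let $\Iso(G)=\bigcup_u G(u)$. A \emph{bisection} is a set on which both $r$ and $s$ are injective. The subgroupoid $S$ is \emph{abelian} if it is a bundle of abelian groups. It is \emph{normal} if $S\subset\Iso(G)$ and $g\inv tg\in S$ whenever $g\in G$, $t\in S$ and the product is defined. The same notation and terms apply to $\E$. We write $\E_S(u)=\E_S\cap\E(u)$, which is empty if $u\notin S$.
\end{defn}

\subsection{Twisted groupoid $C^*$-algebras}

The twist $\E$ is a central extension of $G$ by $\T\times G\z$. Thus $\E$ is a locally compact, Hausdorff groupoid with unit space $G\z$, the homomorphism $\pi$ is a locally trivial principal $\T$-bundle, and $(z\cdot x)y=z\cdot xy=x(z\cdot y)$ for composable $x,y\in\E$. In particular, $S$ is closed, or normal, if and only if $\E_S$ is.

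The space $C_c(G;\E)$ consists of the $f\in C_c(\E)$ that are \emph{equivariant}, meaning $f(z\cdot x)=zf(x)$. It is a $*$-algebra under
\begin{equation}\label{eq:conv}
(ff')(y)=\sum_{\pi(x)\in r(y)G}f(x)f'(x\inv y),
\qquad
f^*(y)=\overline{f(y\inv)}.
\end{equation}
In sums of this kind one lift $x$ is chosen for each element of the index set, and the summand does not depend on the choice. Let $\ell^2(Gu;\E u)$ be the Hilbert space of equivariant functions $\xi$ on $\E u$ with $\sum_{\pi(x)\in Gu}|\xi(x)|^2<\infty$, and let $\theta_u(f)$ be left convolution by $f$ on this space. Then $A$ is the completion of $C_c(G;\E)$ in the norm $\sup_u\|\theta_u(f)\|$.

We use two standard facts \cite[Proposition~2.8 and Lemma~2.7]{BFPR}. First, the inclusion of $C_c(G;\E)$ in $C_0(\E)$ extends to an injective linear contraction $j\colon A\to C_0(\E)$, under which products and adjoints are still given by~\eqref{eq:conv}. We write $a(x)$ for $j(a)(x)$, so that
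\begin{equation}\label{eq:square}
(a^*a)(u)=\sum_{\pi(x)\in Gu}|a(x)|^2\qquad(a\in A,\ u\in G\z).
\end{equation}
Second, extension by zero identifies $B$ isometrically with the closure of $C_c(S;\E_S)$ in $A$. Elements of $B$ therefore vanish off $\E_S$. The case $S=G\z$ gives $C_0(G\z)\subset A$, with $(ha)(x)=h(r(x))a(x)$ and $(ah)(x)=a(x)h(s(x))$ for $h\in C_0(G\z)$.

For $a\in A$, let $\suppG(a)=\{\pi(x):a(x)\neq0\}$, and put
\[
M=\{a\in A:\suppG(a)\text{ is a bisection}\},
\qquad
M_c=M\cap C_c(G;\E).
\]
Since $\suppG(aa')\subset\suppG(a)\suppG(a')$ and $\suppG(a^*)=\suppG(a)\inv$, both sets are closed under products and adjoints, and $n^*n\in C_c(G\z)$ for $n\in M_c$. A partition of unity writes any $f\in C_c(G;\E)$ as a finite sum of elements of $M_c$, each of which vanishes wherever $f$ does.

A \emph{bump at} $e\in\E$ is an element $n\in M_c$ with $n(e)=1$. Bumps exist at every point, by local triviality and Urysohn's lemma. At points of $\E_S$, we always choose them in $C_c(S;\E_S)$. If $m\in M$ and $m(e)=1$, then $m$ vanishes on $\E s(e)\cup r(e)\E$ outside the circle $\T\cdot e$. Hence~\eqref{eq:conv} gives
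\begin{equation}\label{eq:bump}
(ma)(ex)=a(x)\quad\text{and}\quad(am)(ye)=a(y)
\end{equation}
for all $a\in A$, whenever $ex$ and $ye$ are defined. In particular, the product of bumps at composable elements $e$ and $e'$ is a bump at $ee'$.

\subsection{Cartan pairs and states}

\begin{defn}
The subalgebra $B$ is \emph{Cartan} in $A$ if it is maximal abelian, it is the range of a faithful conditional expectation, and $A$ is generated by
\[
N(B)=\{m\in A: m^*Bm\cup mBm^*\subset B\}.
\]
It has the \emph{extension property} if each of its pure states has exactly one extension to a state of $A$. A \emph{$C^*$-diagonal} is a Cartan subalgebra with the extension property.
\end{defn}

Recall that states of a $C^*$-subalgebra always extend, and that the pure states of an abelian $C^*$-algebra are its characters. If a state $\varphi$ of $A$ is multiplicative on $B$, then
\begin{equation}\label{eq:mult}
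\varphi(ab)=\varphi(a)\varphi(b)=\varphi(ba)\qquad(a\in A,\ b\in B).
\end{equation}
Indeed, the element $d=b-\varphi(b)1$ of the unitization has $\varphi(d^*d)=\varphi(dd^*)=0$, so $\varphi(ad)=\varphi(da)=0$ by Cauchy--Schwarz.

\section{$C^*$-diagonals}\label{sec:diag}

\begin{notation}
For $e,\sigma\in\E(u)$, put $[e,\sigma]=e\inv\sigma\inv e\sigma$ and $[e,\E_S]=\{[e,\sigma]:\sigma\in\E_S(u)\}$.
\end{notation}

The following is \cite[Theorem~5.2]{Duw}, with Statement~\ref{it:com} added.

\begin{thm}\label{thm:diag}
For any open subgroupoid $S$ of $G$, these four statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:all} $B$ is a $C^*$-diagonal in $A$, and $M_c\subset N(B)$.
\item\label{it:gen} $B$ is a $C^*$-diagonal in $A$, and $M\cap N(B)$ generates $A$.
\item\label{it:inj} $\E_S$ is an abelian, closed, normal subgroupoid of $\E$, and
\begin{equation}\label{eq:inj}\tag{\texttt{inj}}
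\{e\in\Iso(\E):\pi\text{ is injective on }[e,\E_S]\}\subset\E_S.
\end{equation}
\item\label{it:com} $\E_S$ is an abelian, normal subgroupoid of $\E$, and~\eqref{eq:com} holds.
\end{enumerate}
When they hold, the two sets in~\eqref{eq:inj} are equal, and no subgroupoid $T$ with $S\subsetneq T\subset\Iso(G)$ has abelian $\E_T$.
\end{thm}

We first compare the two conditions on the groupoid.

\begin{lemma}\label{lem:groupoid}
Assume that $\E_S$ is abelian.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:closed} If~\eqref{eq:com} holds, then $\E_S$ contains $G\z$ and is closed.
\item\label{it:subgroup} If $\E_S$ is normal, then $[e,\E_S]$ is a subgroup of $\E_S(u)$ for all $u\in S\z$ and $e\in\E(u)$, and~\eqref{eq:inj} is equivalent to~\eqref{eq:com}.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:closed} A unit outside $\E_S$ would violate~\eqref{eq:com}. Suppose that $\tau_i\to e$ with $\tau_i\in\E_S(u_i)$. Then $e\in\E(u)$, where $u=\lim u_i$. Let $\sigma\in\E_S(u)$. As $S$ is an \'etale group bundle and $\pi$ is locally trivial, there is a continuous section $v\mapsto\sigma_v\in\E_S(v)$ near $u$ with $\sigma_u=\sigma$. Taking limits in $\tau_i\sigma_{u_i}=\sigma_{u_i}\tau_i$ gives $e\sigma=\sigma e$. Since $\sigma$ was arbitrary, \eqref{eq:com} forces $e\in\E_S$.

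\ref{it:subgroup} The map $\sigma\mapsto(e\inv\sigma\inv e)\sigma$ is an endomorphism of the abelian group $\E_S(u)$, so its image $[e,\E_S]$ is a subgroup. Hence $\pi$ fails to be injective on $[e,\E_S]$ if and only if $[e,\sigma]=z\cdot u$, that is, $e\sigma=z\cdot\sigma e$, for some $\sigma\in\E_S(u)$ and $z\neq1$. This equivalence also holds for $u\notin S$, where both sides are false. So~\eqref{eq:com} is the contrapositive of~\eqref{eq:inj}.
\end{proof}

The next lemma is the main step for sufficiency.

\begin{lemma}\label{lem:unique}
Assume that $\E_S$ is abelian and satisfies~\eqref{eq:com}. If a state $\varphi$ of $A$ is multiplicative on $B$, then $\varphi(f)=0$ for every $f\in C_c(G;\E)$ that vanishes on $\E_S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:groupoid}\ref{it:closed}, $C_0(G\z)\subset B$. For $n\in M_c$, we have $n^*n\in C_0(G\z)$ and
\[
|\varphi(n)|^2\leq\varphi(n^*n).
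\]
As $M_c$ has dense span, $\varphi$ is non-zero on $C_0(G\z)$, so it restricts there to evaluation at some unit $u$. The same inequality and~\eqref{eq:square} now show that $\varphi(n)=0$ if $n$ vanishes on $\E u$. By a partition of unity,
\begin{equation}\label{eq:local}
\varphi(f)\text{ depends only on }f|_{\E u}\qquad(f\in C_c(G;\E)).
\end{equation}

Again by a partition of unity, it suffices to show that $\varphi(n)=0$ for $n\in M_c$ vanishing on $\E_S$. By~\eqref{eq:local} and rescaling, we may assume that $n$ is a bump at some $e\in\E u\setminus\E_S$.

If $r(e)\neq u$, choose $h\in C_c(G\z)$ with $h(u)=1$ and $h(r(e))=0$. Then $hn$ vanishes on $\E u$, so $\varphi(n)=\varphi(hn)=0$ by~\eqref{eq:mult} and~\eqref{eq:local}.

If $r(e)=u$, take $\sigma$ and $z$ as in~\eqref{eq:com}, and let $b\in B$ be a bump at $\sigma$. Then $nb$ is a bump at $e\sigma=z\cdot\sigma e$ and $bn$ is a bump at $\sigma e$, so $bn=z\,nb$ on $\E u$. By~\eqref{eq:mult} and~\eqref{eq:local},
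\[
\varphi(b)\varphi(n)=z\,\varphi(n)\varphi(b).
\]
Since $z\neq1$ and $|\varphi(b)|^2=\varphi(b^*b)=(b^*b)(u)=1$, we get $\varphi(n)=0$.
\end{proof}

For necessity, we need a supply of states.

\begin{lemma}\label{lem:state}
Let $H$ be a solvable subgroup of $\E(u)$ containing $\T\cdot u$, and let $\kappa\colon H\to\T$ be a homomorphism with $\kappa(z\cdot u)=z$ for all $z\in\T$. Then $A$ has a state $\varphi_\kappa$ such that
\[
\varphi_\kappa(f)=\sum_{\pi(x)\in\pi(H)}\overline{\kappa(x)}f(x)\qquad(f\in C_c(G;\E)).
\]
\end{lemma}

\begin{proof}
The discrete group $\pi(H)$ is solvable, hence amenable. It thus has a net of non-empty finite subsets $F_i$ with $|F_i\cap gF_i|/|F_i|\to1$ for each $g\in\pi(H)$ \cite[Section~2.6]{BO}. Let $\xi_i\in\ell^2(Gu;\E u)$ be the unit vector that equals $|F_i|^{-1/2}\kappa$ on $\pi\inv(F_i)\subset H$ and is zero elsewhere. Since $\kappa(x\inv y)\overline{\kappa(y)}=\overline{\kappa(x)}$ for $x,y\in H$,
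\[
\langle\theta_u(f)\xi_i,\xi_i\rangle
=\sum_{\pi(y)\in F_i}\ \sum_{\pi(x)\in uG}f(x)\,\xi_i(x\inv y)\,\overline{\xi_i(y)}
=\sum_{\pi(x)\in\pi(H)}\overline{\kappa(x)}f(x)\,\frac{|F_i\cap\pi(x)F_i|}{|F_i|}.
\]
As $\suppG(f)\cap G(u)$ is finite, this converges to $\varphi_\kappa(f)$. So these vector states converge on a dense subspace, and hence on all of $A$, to a positive functional of norm at most one. On $C_0(G\z)$ the limit is evaluation at $u$, so it is a state.
\end{proof}

\begin{lemma}\label{lem:two}
Assume that $\E_S$ is abelian and normal and contains $G\z$. If $B$ has the extension property, then~\eqref{eq:com} holds.
\end{lemma}

\begin{proof}
Suppose that $e\in\E(u)\setminus\E_S$ violates~\eqref{eq:com}. Then the subgroup $K=[e,\E_S]$ of $\E_S(u)$ from Lemma~\ref{lem:groupoid}\ref{it:subgroup} meets $\T\cdot u$ trivially. Let $H$ be the group generated by $e$ and $\E_S(u)$. The subgroup $K$ is normal in $H$, because $\E_S(u)$ centralizes it and $e\inv[e,\sigma]e=[e,e\inv\sigma e]$. The generators of $H$ commute modulo $K$. Thus $K$ and $H/K$ are abelian, and $H$ is solvable.

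The circle $\T\cdot u$ embeds in the abelian group $H/K$. Since $\T$ is divisible, the map $z\cdot u\mapsto z$ extends to a homomorphism $H/K\to\T$. Let $\kappa\colon H\to\T$ be its lift, and let $\mu=\kappa|_{\E_S(u)}$. Lemma~\ref{lem:state} gives states $\varphi_\kappa$ and $\varphi_\mu$. They are different, because a bump $n$ at $e$ has
\[
\varphi_\kappa(n)=\overline{\kappa(e)}\neq0=\varphi_\mu(n).
\]
They agree on $B$, because $H\cap\E_S=\E_S(u)$. Finally, $S$ is a group bundle, so for $b,b'\in C_c(S;\E_S)$,
\[
\varphi_\mu(bb')=\sum_{\pi(\sigma),\pi(\tau)\in S(u)}\overline{\mu(\sigma\tau)}\,b(\sigma)b'(\tau)=\varphi_\mu(b)\varphi_\mu(b').
\]
As $\varphi_\mu$ is non-zero on $C_0(G\z)\subset B$, its restriction to $B$ is a character. This is a pure state with two extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Lemma~\ref{lem:groupoid} gives \ref{it:inj}$\iff$\ref{it:com}, and \ref{it:all}$\implies$\ref{it:gen} holds because $M_c$ has dense span.

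\smallskip
\ref{it:gen}$\implies$\ref{it:com}: Let $b\in B$ be a bump at $\sigma\in\E_S$. It commutes with every $h\in C_c(S\z)$, so $h(r(\sigma))=h(s(\sigma))$ for all such $h$. Hence $r(\sigma)=s(\sigma)\eqqcolon u$. If $b'\in B$ is a bump at $\tau\in\E_S(u)$, then $bb'=b'b$ is a bump at both $\sigma\tau$ and $\tau\sigma$. An element of $M$ takes the value $1$ at most once on $\E u$, so $\sigma\tau=\tau\sigma$. Thus $\E_S$ is abelian. Since $S\subset\Iso(G)$, the algebra $C_0(G\z)$ commutes with $B$. By maximality it lies in $B$, so $G\z\subset\E_S$.

For normality, let $e\in\E$ and $\sigma\in\E_S(r(e))$. The set $M\cap N(B)$ is closed under products, adjoints and scalar multiples. As it generates $A$, its span is dense. Evaluation at $e$ is a non-zero bounded functional, so there is $m\in M\cap N(B)$ with $m(e)=1$. For a bump $b\in B$ at $\sigma$, Equation~\eqref{eq:bump} gives
\[
(m^*bm)(e\inv\sigma e)=b(\sigma)=1.
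\]
Since $m^*bm\in B$ vanishes off $\E_S$, we get $e\inv\sigma e\in\E_S$. So $\E_S$ is normal, and Lemma~\ref{lem:two} yields~\eqref{eq:com}.

\smallskip
\ref{it:com}$\implies$\ref{it:all}: Since $\E_S$ is abelian, the substitution $x\mapsto x\inv y$ in~\eqref{eq:conv} shows that $B$ is abelian. By Lemma~\ref{lem:groupoid}\ref{it:closed}, $S$ is clopen and contains $G\z$.

\emph{Normalizers.} Let $n\in M_c$ and $b\in C_c(S;\E_S)$. Each point of $\suppG(n^*bn)$ has the form $g\inv tg'$ with $g,g'\in\suppG(n)$ and $t\in S$. Here $r(g)=r(t)=s(t)=r(g')$, so $g=g'$ and the point lies in $S$ by normality. As $S$ is closed, $n^*bn\in C_c(S;\E_S)$. The same applies to $n^*$, so $M_c\subset N(B)$ by continuity. In particular, $N(B)$ generates $A$.

\emph{Expectation.} Restriction to the clopen set $\E_S$ defines $\Phi\colon C_c(G;\E)\to C_c(S;\E_S)$. The compression of $\theta_u(f)$ to $\ell^2(S(u);\E_S(u))$ is convolution by $\Phi(f)$, so $\|\Phi(f)\|\leq\|f\|$. Thus $\Phi$ extends to a contractive projection of $A$ onto $B$, which is a conditional expectation by Tomiyama's theorem \cite[Theorem~1.5.10]{BO}. By continuity, $\Phi(a)(u)=a(u)$ for all $a\in A$ and $u\in G\z$, so $\Phi$ is faithful by~\eqref{eq:square}.

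\emph{Extension property.} Applying Lemma~\ref{lem:unique} to $f-\Phi(f)$ for $f\in C_c(G;\E)$, we find that
\begin{equation}\label{eq:factor}
\varphi=\varphi\circ\Phi\quad\text{for each state $\varphi$ of $A$ that is multiplicative on $B$.}
\end{equation}
So the only state extending a character $\chi$ of $B$ is $\chi\circ\Phi$.

\emph{Maximality.} Let $C\supset B$ be an abelian $C^*$-subalgebra of $A$, and let $c\in C$. Each character of $C$ extends to a state of $A$, and so annihilates $c-\Phi(c)\in C$ by~\eqref{eq:factor}. Hence $c=\Phi(c)\in B$. This proves~\ref{it:all}.

\smallskip
For the last assertion, let $T\supset S$ be a subgroupoid with $\E_T$ abelian. For $e\in\E_T$, the set $[e,\E_S]$ is a singleton. Therefore
\[
\E_S\subset\E_T\subset\{e\in\Iso(\E):\pi\text{ is injective on }[e,\E_S]\}\subset\E_S,
\]
so $T=S$. The same chain, for $T=S$, gives equality in~\eqref{eq:inj}.
\end{proof}

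\begin{proof}[Proof of Theorem~\ref{thm:A}]
The conditions are sufficient by \ref{it:com}$\implies$\ref{it:all}. In the proof of \ref{it:gen}$\implies$\ref{it:com}, the hypothesis on $M\cap N(B)$ served only to show that $\E_S$ is normal. So if $S$ is normal and $B$ is a $C^*$-diagonal, then~\ref{it:com} holds, and $\E_S$ is closed by Lemma~\ref{lem:groupoid}\ref{it:closed}.
\end{proof}

\subsection{Corollaries and applications of the proof}\label{ssec:cor}

Each direction of the argument gives slightly more than the theorem states.

\begin{cor}\label{cor:more}
Assume that $\E_S$ is abelian and contains $G\z$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If~\eqref{eq:com} holds, then $B$ is maximal abelian, has the extension property, and is the range of a faithful conditional expectation, whether or not $S$ is normal.
\item If $S$ is normal and $B$ has the extension property, then $S$ is closed and $B$ is a $C^*$-diagonal.
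\end{enumerate}
\end{cor}

\begin{proof}
The proof of \ref{it:com}$\implies$\ref{it:all} used normality only for the normalizers, which gives~(1). For~(2), combine Lemma~\ref{lem:two} with Theorem~\ref{thm:diag}.
\end{proof}

\begin{example}
In the trivial twist $\T\times G$, a relation $e\sigma=z\cdot\sigma e$ forces $z=1$, so~\eqref{eq:com} says that $\Iso(G)\subset S$. Thus an open normal subgroupoid gives a $C^*$-diagonal in $\csr(G)$ exactly when it is abelian and equal to $\Iso(G)$, as in \cite[Corollary~5.8]{Duw}.
\end{example}

\section{Open problems}\label{sec:problems}

In Lemma~\ref{lem:two}, normality identifies the commutator subgroup of $H$ and makes $H$ solvable. Without it, $\pi(H)$ need not be amenable, and our construction of a second state is not available. Corollary~\ref{cor:more} therefore gives only a partial answer to the following.

\begin{problem}
Among the open subgroupoids $S\supset G\z$ with $\E_S$ abelian, normal or not, characterize those for which $\csr(S;\E_S)$ has the extension property in $\csr(G;\E)$.
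\end{problem}

\end{document}
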